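\documentclass[preprint,prd]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{Energy conditions in transformation optics:\protect\\ the exact cost of closed causal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stationary spacetimes can be emulated by a passive, causal medium over a finite range of frequencies. Let $\beta$ be the supremum, over closed spatial loops, of the time gained by light per unit optical length. Emulation with relative error $\delta$ and relative loss $\alpha$, on bands of total logarithmic width $\Lambda$, is possible if and only if $\beta\sinh\Lambda<\delta\cosh\Lambda+\alpha$. The optimal dispersion law is given in closed form. In particular, arbitrarily accurate emulation is possible exactly when there are no closed timelike curves. On a single band, the least error is unchanged if gain is allowed and only the light cones must be matched, provided the medium is stable. For stationary metrics, these are the energy conditions sought by Boston in his study of metamaterials with closed null geodesics. We evaluate them for his medium and for the G\"odel universe.
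\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{Introduction}}

Transformation optics (TO) became widely known through the invisibility cloak \cite{Pendry,Leonhardt}. Its basic tool is older: the Plebanski equations \cite{Plebanski} assign to a spacetime metric a medium in which Maxwell's equations take the same form. These equations do not require the metric to be causally well behaved. Media have accordingly been written down for the spinning cosmic string \cite{Mackay} and the G\"odel universe \cite{Fiorini}, both of which contain closed timelike curves (CTCs).

Boston \cite{Boston} used this freedom to design ``Galadriel's Mirror,'' a medium that supports closed null geodesics (CNGs). He argued on thermodynamic grounds that it could not signal to the past. He also asked for analogues of the energy conditions of general relativity, which would tell from the metric what a real material can do.

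Later work has identified particular obstructions. Barcel\'o et al.\ \cite{Barcelo} found that the parameters of an acoustic analogue diverge at a chronology horizon. De Paula et al.\ \cite{dePaula} argued that the backward-running rays of a nondispersive magnetoelectric slab do not amount to time travel in the laboratory. Bermudez and Leonhardt \cite{Bermudez} proposed an optical time machine that runs above the lasing threshold and is limited by amplified noise. These studies do not determine how closely, or over what bandwidth, a medium can reproduce a given metric. Bandwidth limits are known for a single scalar parameter, such as the permittivity of a perfect lens \cite{SkaarSeip,LSS,Gustafsson}, and we build on them.

In this paper we answer the question for stationary metrics. The geometry enters through one number, $\beta$, the supremum over closed spatial loops of the time gained by light per unit optical length. The material is allowed a relative error $\delta$ and a relative loss $\alpha$ on a set of frequencies $\mathcal B$ of logarithmic width $\Lambda=\int_{\mathcal B}d\omega/\omega$. We will show that a passive, causal medium meeting this specification exists if and only if
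\begin{equation}\label{main}
	\boxed{\;\beta\sinh\Lambda<\delta\cosh\Lambda+\alpha .\;}
\end{equation}
The spacetime has CTCs exactly when $\beta>0$. If $\mathcal B=[a,b]$ and loss is counted like any other error, so that $\alpha=\delta$, the infimum of the attainable errors is
\begin{equation}\label{cost}
	\delta_{\rm inf}=\max(\beta,0)\,\frac{b-a}{b+a}.
\end{equation}

Section \ref{Formalism} defines these quantities. Section \ref{Dispersion} solves the underlying extremal problem for a scalar response, and Section \ref{Condition} combines the solution with the geometry to prove \eqref{main}. In Section \ref{Examples} we treat the Mirror and other standard time machines. In Section \ref{Limitations} we show that none of our media can signal to the past, and that stable media with gain obey the same limit \eqref{cost}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transformation Optics in Dispersive Media\label{Formalism}}

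We use $c=1$, signature $(-+++)$, and time dependence $e^{-i\omega t}$. Let $\Omega\subset\mathbb R^3$ be open and connected. By a stationary metric we mean a time-independent metric on $\mathbb R\times\Omega$ with $g_{00}<0$. It can be written
\begin{equation}\label{metric}
	ds^2=N^2\left[-(dt-w\cdot dx)^2+h_{ij}\,dx^idx^j\right],
\end{equation}
with $h$ positive definite. We assume that the Cartesian components of $h$, $h^{-1}$ and $w$ are smooth and bounded. The conformal factor $N$ has no effect on light. We write $|v|$ for the Euclidean norm, $\norm v=(v\cdot hv)^{1/2}$ for the optical norm, and $\norm p_*=(p\cdot h^{-1}p)^{1/2}$ for its dual.

A future-directed causal curve obeys $dt\ge w\cdot dx+\norm{dx}$, with equality when it is null. For a nonconstant, piecewise smooth loop in $\Omega$, define the laboratory length, optical length and light travel time by
\begin{equation}
	L=\oint|dx|,\qquad \ell=\oint\norm{dx},\qquad T=\ell+\oint w\cdot dx,
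\end{equation}
and put
\begin{equation}\label{beta}
	\beta=\sup_{\rm loops}\frac{-T}{\ell}.
\end{equation}
A CTC projects to a loop with $T<0$. Conversely, such a loop lifts to the CTC given by $dt=w\cdot dx+(1-T/\ell)\norm{dx}$. Thus CTCs exist exactly when $\beta>0$. This criterion is known: $1+\beta$ is the weight of the fundamental cocycle of Garfinkle and Harris \cite{Garfinkle,Harris}, also called the Sagnac ratio \cite{Minguzzi}.

The designer may choose how the spacetime is placed in the laboratory. We call such a choice a \emph{layout}. It consists of a diffeomorphism of $\Omega$ onto a region of $\mathbb R^3$, with bounded Jacobian matrix and bounded inverse Jacobian matrix, and a resetting of clocks $t\to t+f(x)$, with $f$ smooth and $\nabla f$ bounded. The latter replaces $w$ by $w+\nabla f$. The quantities $\ell$, $T$ and $\beta$ do not depend on the layout.

Collect the fields into $u=(\vec E,\vec H)$, and define
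\begin{equation}
	S(p)u=(-p\times\vec H,\;p\times\vec E).
\end{equation}
For real $p$ this matrix is real and symmetric, and $u\cdot S(p)u=2p\cdot(\vec E\times\vec H)$. The Plebanski equations for \eqref{metric} read $(\vec D,\vec B)=M_gu$, where
\begin{equation}\label{Plebanski}
	M_g=P+S(w),\qquad P=\begin{pmatrix}\epsilon&0\\0&\mu\end{pmatrix},\qquad \epsilon=\mu=\sqrt{\det h}\;h^{-1}.
\end{equation}
For invertible symmetric $A$ we have $A(p\times Av)=(\det A)(A^{-1}p)\times v$. Taking $A=\epsilon^{-1/2}$ gives
\begin{equation}\label{spectrum}
	P^{-1/2}S(p)P^{-1/2}=S(h^{-1/2}p),
\end{equation}
whose eigenvalues are $0$ and $\pm\norm p_*$, each occurring twice.

A real material has a frequency-dependent constitutive matrix $M(x,\omega)$. We take it to be analytic for $\im\omega>0$, with $M(x,-\bar\omega)=\overline{M(x,\omega)}$. It is measurable and bounded in $x\in\mathbb R^3$, locally uniformly in $\omega$. The material is passive if $\im(\omega\,u^\dagger Mu)\ge0$ for all $u$ and all $\im\omega>0$. The Herglotz representation \cite{KacKrein,Cassier} then shows that $M_\infty=\lim_{y\to\infty}M(x,iy)$ exists, is real, symmetric and nonnegative, and satisfies
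\begin{equation}\label{passive}
	\im(\omega\,u^\dagger Mu)\ge(\im\omega)\,u^\dagger M_\infty u .
\end{equation}
It also shows that, for real $u$, the function $u\cdot Mu$ has the form
\begin{equation}\label{Stieltjes}
	\chi=\chi_\infty+\int_{[0,\infty)}\frac{dm(\nu)}{\nu^2-\omega^2},\qquad \chi_\infty\in\mathbb R,\quad dm\ge0,\quad\int\frac{dm}{1+\nu^2}<\infty .
\end{equation}
This is a constant plus a superposition of Lorentz oscillators.

We call a passive medium \emph{admissible} if
\begin{equation}\label{front}
	M_\infty\ge S(q)\qquad\text{for all real $q$ with }|q|\le1 .
\end{equation}
This is our causality requirement. It says that at high frequency the energy density is at least the magnitude of the Poynting vector. It is weaker than the usual assumption $M_\infty=I$, which we treat as well.

An admissible $M_\infty$ is uniformly positive definite. Indeed, \eqref{passive} at $\omega=i$ gives $M_\infty\le CI$ for some constant $C$. Then $\pm S(q)\le M_\infty$ gives $|S(q)u|^2\le C\,u^\dagger M_\infty u$. Summing over the three coordinate directions $q$, we find $M_\infty\ge c_0I$ with $c_0=2/(3C)$.

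Finally, let $\mathcal B\subset(0,\infty)$ be a finite union of compact intervals with $\Lambda>0$, and let $\delta,\alpha\ge0$. We say that the medium \emph{emulates} the metric if, for every $x\in\Omega$, almost every $\omega\in\mathcal B$, and every $u\ne0$, its boundary values satisfy
\begin{equation}\label{emulate}
	\frac{u^\dagger(M-M_g)u}{u^\dagger Pu}\in\mathcal E=\{\delta\xi_1+i\alpha\xi_2:\ \xi_1^2+\xi_2^2\le1\}.
\end{equation}
The denominator is proportional to the energy density seen by stationary observers in the emulated spacetime. The semi-axes of the ellipse $\mathcal E$ therefore bound the relative reactive error and the relative loss.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing the Optimal Dispersion Law\label{Dispersion}}

Suppose that a function of the form \eqref{Stieltjes} has its boundary values in $\mathcal E$ almost everywhere on $\mathcal B$. We will show that the largest possible value of $\chi_\infty$ is
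\begin{equation}\label{kappa}
	\kappa=\frac{\delta\cosh\Lambda+\alpha}{\sinh\Lambda}.
\end{equation}
For a single band, the cases $\alpha=0$ and $\delta=0$ correspond to bounds of Skaar and Seip \cite{SkaarSeip}, and the case $\alpha=\delta$ was solved by Lind-Johansen, Seip and Skaar \cite{LSS}. For the general case we compose $\chi$ with an auxiliary function, as is done for sum rules \cite{Gustafsson}, and compare harmonic measures, as in L\"owner's lemma.

We regard $\chi$ as a function of $s=\omega^2$, write $\mathcal B^2=\{\omega^2:\omega\in\mathcal B\}$, and introduce
\begin{equation}
	\Psi(s)=\int_{\mathcal B}\frac{s}{s-\nu^2}\,\frac{d\nu}{\nu},\qquad Z(\psi)=\frac{\delta\cosh\psi+\alpha}{\sinh\psi}.
\end{equation}
On the negative axis, $\Psi$ decreases from $\Psi(-\infty)=\Lambda$ to $\Psi(0)=0$. In the upper half-plane,
\begin{equation}\label{Poisson}
	-\im\Psi(s)=\frac12\int_{\mathcal B^2}\frac{\im s}{|s-\xi|^2}\,d\xi .
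\end{equation}
This is $\pi/2$ times the Poisson integral of the indicator function of $\mathcal B^2$, so it lies in $(0,\pi/2)$. At interior points of $\mathcal B^2$, the function $\Psi$ has a finite limit with imaginary part $-\pi/2$.

Assume that $\delta+\alpha>0$. The variable $\zeta=\tanh(\psi/2)$ maps the strip $|\im\psi|<\pi/2$ onto the unit disk, and in terms of it $Z$ is the Joukowski map
\begin{equation}
	Z=\frac{\delta+\alpha}{2\zeta}+\frac{(\delta-\alpha)\zeta}{2}.
\end{equation}
Hence $Z$ maps the strip conformally onto the exterior of $\mathcal E$ in the Riemann sphere. The edges of the strip go to the boundary of $\mathcal E$, and its lower half goes into the upper half-plane. On $(0,\infty)$, the function $Z$ decreases from $\infty$ to $\delta$.

Now consider
\begin{equation}\label{optimal}
	\chi_o=Z(\Psi).
\end{equation}
The function $\chi_o-\kappa$ is analytic off $[0,\infty)$ and has positive imaginary part in the upper half-plane. It is positive on the negative axis and vanishes at $-\infty$. By the Stieltjes representation theorem \cite{KacKrein}, any function with these properties is an integral of the kind in \eqref{Stieltjes}. Also $\chi_o\in\mathcal E$ on $\mathcal B$. So the value $\chi_\infty=\kappa$ is attained. If $\delta=\alpha=0$, we take $\chi_o=0$.

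Next we show that no $\chi$ does better. By slightly increasing $\delta$ and $\alpha$, and taking a limit at the end, we may assume that both are positive and that the boundary values lie in the interior of $\mathcal E$. We may also assume $\chi_\infty>\delta$, since $\kappa>\delta$. Then $\chi>\delta$ on the negative axis. Moreover $\chi$ is not constant, so it maps the open upper half-plane into itself.

Let $Y$ be the inverse of $Z$. On the open upper half-plane, define $U=-\im Y$ outside $\mathcal E$ and $U=\pi/2$ on $\mathcal E$. This function is positive and continuous, is harmonic outside $\mathcal E$, and takes its maximum on $\mathcal E$. It is therefore superharmonic, and so is $V=U\circ\chi$.

For $y>0$, the minimum principle shows that the bounded function $V(s+iy)$ is at least the Poisson integral of its values on the real $s$ axis. As $y\to0$, those values tend to $\pi/2$ almost everywhere on $\mathcal B^2$, and they are nonnegative elsewhere. Fatou's lemma and \eqref{Poisson} give
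\begin{equation}\label{comparison}
	V(s)\ge-\im\Psi(s),\qquad\im s>0 .
\end{equation}

Near the negative axis, $G=Y\circ\chi-\Psi$ is analytic, and it is real on the axis. By \eqref{comparison}, $\im G\le0$ just above the axis. Thus $G'\le0$ on $(-\infty,0)$. Since $Y>0$ on $(\delta,\infty)$ and $\Psi(0)=0$, we obtain
\begin{equation}
	Y(\chi_\infty)-\Lambda=G(-\infty)\ge G(0^-)\ge0 .
\end{equation}
Applying the decreasing function $Z$, we have proved the sharp bound
\begin{equation}\label{scalar}
	\chi_\infty\le Z(\Lambda)=\kappa .
\end{equation}

For a single band $[a,b]$ we have $e^{2\Psi}=b^2(\omega^2-a^2)/[a^2(\omega^2-b^2)]$, and \eqref{optimal} becomes
\begin{equation}\label{oneband}
	\chi_o=\frac{\delta\left[(a^2+b^2)\omega^2-2a^2b^2\right]+2\alpha ab\sqrt{(\omega^2-a^2)(\omega^2-b^2)}}{(b^2-a^2)\,\omega^2},
\end{equation}
where the root behaves as $\omega^2$ at infinity. For $\alpha=\delta$, this gives $\kappa=\delta(b+a)/(b-a)$.

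%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Energy Condition\label{Condition}}

We first fix the layout. Define
\begin{equation}\label{sigma}
	\sigma(x)=\max_{|q|\le1}\norm{q-w}_*-1=\max_{v\ne0}\frac{|v|-w\cdot v-\norm v}{\norm v}.
\end{equation}
The two expressions agree because each is the maximum of $(q-w)\cdot v-1$ over $|q|\le1$ and $\norm v=1$. The second shows that $\sigma>0$ exactly where the future light cone of the metric leaves that of the laboratory.

Suppose that an admissible medium emulates the metric. At a given point, choose $q$ to attain the first maximum in \eqref{sigma}. By \eqref{spectrum}, there is a real $u$ with $u\cdot Pu=1$ and $u\cdot S(q-w)u=1+\sigma$. The function $\chi=u\cdot(M-M_g)u$ has the form \eqref{Stieltjes} and takes values in $\mathcal E$ on $\mathcal B$. From \eqref{front},
\begin{equation}
	\chi_\infty\ge u\cdot\left[S(q)-P-S(w)\right]u=\sigma .
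\end{equation}
Therefore \eqref{scalar} requires
\begin{equation}\label{local}
	\sigma(x)\le\kappa\qquad\text{for all }x\in\Omega .
\end{equation}

Conversely, assume \eqref{local}. Take vacuum outside $\Omega$, and inside take
\begin{equation}\label{medium}
	M=(1+\chi_o)P+S(w).
\end{equation}
That is, multiply the Plebanski $\epsilon$ and $\mu$ by one scalar factor and leave the magnetoelectric couplings alone. The ratio in \eqref{emulate} is then $\chi_o$, which lies in $\mathcal E$ on $\mathcal B$. By \eqref{spectrum} and \eqref{local},
\begin{equation}
	M_\infty-S(q)=(1+\kappa)P-S(q-w)\ge0\qquad(|q|\le1).
\end{equation}
In particular $M_\infty\ge0$, so $M=M_\infty+(\chi_o-\kappa)P$ is passive. We conclude that \emph{in a fixed layout, an admissible emulating medium exists if and only if \eqref{local} holds.}

We now allow the clocks to be reset. Integrating \eqref{sigma} around a loop gives $L-T\le\ell\sup\sigma$. For every choice of clocks, then,
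\begin{equation}\label{sigmastar}
	\sup_\Omega\sigma\ge\sigma_*,\qquad \sigma_*=\sup_{\rm loops}\frac{L-T}{\ell}.
\end{equation}
This value can be approached, by the standard construction of subsolutions from an action potential \cite{Contreras}. Put
\begin{equation}
	F(x,v)=(1+\sigma_*)\norm v+w\cdot v-|v| .
\end{equation}
Its integral around every loop is nonnegative. Let $d(x)$ be the infimum of $\int F(x,dx)$ over paths from a fixed base point to $x$. This is finite, because each such path can be closed by one fixed return path. For any straight segment in $\Omega$, the increment of $d$ is at most the integral of $F$. Hence $d$ is locally Lipschitz, and $\nabla d\cdot v\le F(x,v)$ for almost every $x$ and all $v$.

To smooth $d$, fix $\eta>0$ and a locally finite smooth partition of unity $\rho_1,\rho_2,\dots$ with compact supports in $\Omega$. Since $F$ is continuous, we can choose mollifications $d_j$ of $d$ such that, on the support of $\rho_j$,
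\begin{equation}
	\nabla d_j\cdot v\le F(x,v)+\tfrac12\eta\norm v,\qquad |d_j-d|\,\norm{\nabla\rho_j}_*\le2^{-j-1}\eta .
\end{equation}
Set $f=-\sum_j\rho_jd_j$. Because $\sum_j\nabla\rho_j=0$,
\begin{equation}
	-\nabla f\cdot v=\sum_j\rho_j\nabla d_j\cdot v+\sum_j(d_j-d)\nabla\rho_j\cdot v\le F(x,v)+\eta\norm v .
\end{equation}
This shows that $\nabla f$ is bounded, and that replacing $w$ by $w+\nabla f$ makes $\sigma\le\sigma_*+\eta$ everywhere. So for a device of fixed spatial layout, $\sigma_*\le\kappa$ is necessary and $\sigma_*<\kappa$ is sufficient.

Last, we vary the spatial layout. In any layout there are constants $c_1,c_2>0$ such that $c_1\le L/\ell\le c_2$ for all loops. Thus
\begin{equation}\label{sandwich}
	\beta+c_1\le\sigma_*\le\beta+c_2 .
\end{equation}
The first inequality shows that emulation requires $\beta<\kappa$. Conversely, shrinking the device by a factor $\lambda$ multiplies $c_2$ by $\lambda$. If $\beta<\kappa$, a small enough $\lambda$ therefore gives $\sigma_*<\kappa$.

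This completes the proof of our main result: \emph{a stationary metric is emulated by some admissible medium, in some layout, if and only if $\beta<\kappa$,} which is \eqref{main}. Taking $\mathcal B=[a,b]$ and $\alpha=\delta$ gives \eqref{cost}. The relative error $P^{-1/2}(M-M_g)P^{-1/2}$ of \eqref{medium} is a multiple of the identity, so \eqref{cost} also holds when the error is measured in operator norm.

When $\delta>0$, the criterion is unchanged if we demand $M_\infty=I$. To see this, choose $0<\theta<1$ with $\beta<\theta\kappa$, and a layout in which $\sigma\le\theta\kappa$. Then $M_g+\theta\kappa P$ satisfies \eqref{front}, so it is uniformly positive definite. A further shrinking by $\lambda$ multiplies $M_g$ and $P$ by $1/\lambda$. We may therefore assume that $Q=M_g+\theta\kappa P-I\ge0$. The medium
\begin{equation}
	M=I+\frac{\nu_0^2}{\nu_0^2-\omega^2}\,Q+\theta(\chi_o-\kappa)P
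\end{equation}
consists of vacuum and Lorentz oscillators, and it has
\begin{equation}
	M-M_g=\theta\chi_oP+\frac{\omega^2}{\nu_0^2-\omega^2}\,Q .
\end{equation}
For large $\nu_0$, the last term adds to the ratio in \eqref{emulate} a real number of modulus at most $(1-\theta)\delta$. The ratio stays in $\mathcal E$ by convexity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Best Anti-Telephonic Media\label{Examples}}

Equation \eqref{main} sorts stationary spacetimes into three classes. If $\beta<0$, the spacetime can be emulated exactly, with no dispersion. If $\beta=0$, it can be emulated to any accuracy on any band, but never exactly. If $\beta>0$, it has CTCs, and no layout or admissible material can bring the error below \eqref{cost}.

Boston's spacetime falls in the middle class. His metric \cite{Boston} is \eqref{metric} with
\begin{equation}
	h=dr^2+K^2d\phi^2+dz^2,\qquad w\cdot dx=\left[t_0'(\phi)-K\right]d\phi ,
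\end{equation}
where $K>0$ and the periodic function $t_0(\phi)$ is the time along a CNG. We take $\Omega$ to be a shell $0<r_0<r<R$. The resetting $t\to t-t_0(\phi)$ leaves $w\cdot dx=-K\,d\phi$. Then $\norm w_*=1$, so $T\ge0$ on all loops, with equality on circles of increasing $\phi$. Hence $\beta=0$.

We can also keep the Mirror at its original size. Writing $\xi=Kv^\phi$ for a vector with $\norm v=1$, equation \eqref{sigma} becomes
\begin{equation}
	\sigma=\max_{|\xi|\le1}\left[\xi+\sqrt{1-(1-r^2/K^2)\,\xi^2}\right]-1 ,
\end{equation}
which increases with $r$. Suppose for simplicity that $(\sqrt5-1)/2\le R/K\le1$. At $r=R$ the bracket is concave in $\xi$ and has nonnegative slope at $\xi=1$, so $\sup\sigma=R/K$. Circles near the outer wall show that $\sigma_*=R/K$ as well. Allowing for the resetting of clocks, the Mirror can therefore be emulated at this size if and only if $R/K\le\kappa$.

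Take $\kappa=R/K$ and $\mathcal B=[a,b]$. The metric $h$ is flat, with Cartesian coordinates $(r,K\phi,z)$. The medium \eqref{medium} thus carries the exact local solution $E_z=H_r=e^{i\omega K\chi_o\phi}$, which one circuit multiplies by $e^{2\pi iK\omega\chi_o}$. If we choose $\delta=0$, this factor is
\begin{equation}
	\exp\left[-\frac{2\pi R}{\omega}\sqrt{(\omega^2-a^2)(b^2-\omega^2)}\right],\qquad a\le\omega\le b .
\end{equation}
The wave returns with its phase unchanged at every frequency in the band, as it would on a CNG. Its amplitude is reduced, at worst by the factor $e^{-2\pi R(b-a)}$ at $\omega=\sqrt{ab}$.

If instead we choose $\alpha=0$, then $\chi_o=\kappa(1-\omega_0^2/\omega^2)$ with $\omega_0^2=2a^2b^2/(a^2+b^2)$. This medium is lossless and has exactly the Plebanski parameters at $\omega_0$. Its group delay per circuit at that frequency is nevertheless positive, and equal to $4\pi R$.

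The standard rotating spacetimes are just as easy. They are axisymmetric, $w\cdot dx$ is proportional to $d\phi$, and $h$ has no cross terms in $d\phi$. The bound $\beta\le\sup\norm w_*-1$ is then an equality, as circles show. For the G\"odel universe \cite{Godel},
\begin{equation}
	h=dr^2+\sinh^2r\cosh^2r\,d\phi^2+dz^2,\qquad w\cdot dx=-\sqrt2\sinh^2r\,d\phi ,
\end{equation}
so the region $r<R$ has $\beta=\sqrt2\tanh R-1$. With $\alpha=\delta$, every such region can be emulated with error
\begin{equation}
	\delta=(\sqrt2-1)\,\frac{b-a}{b+a},
\end{equation}
and no smaller error works for all $R$. A spinning string has $h_{\phi\phi}=r^2$ and $w\cdot dx=-4J\,d\phi$ when its deficit angle is zero. Its exterior $r>r_0$ has $\beta=4|J|/r_0-1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limitations on Signaling and on Gain\label{Limitations}}

We first confirm that no admissible medium is a working anti-telephone. Limits of this kind go back to Sommerfeld and Brillouin \cite{Brillouin}; see also \cite{Welters}. We include the weighted energy argument because it covers inhomogeneous, bianisotropic and lossless media together.

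Let $\vec J$ be a smooth current of compact support in spacetime. For $y=\im\omega>0$, the transform of the retarded field solves
\begin{equation}
	\left[\omega M-S(-i\nabla)\right]u=-i(\vec J,0).
\end{equation}
The operator $S(-i\nabla)$ is self-adjoint on $L^2$, so \eqref{passive} and $M_\infty\ge c_0I$ give a unique solution. Let $\tau(x)$ be bounded and Lipschitz, with $|\nabla\tau|\le\theta<1$. Then $\tilde u=e^{y\tau}u$ satisfies
\begin{equation}
	\left[\omega M-S(-i\nabla)-iyS(\nabla\tau)\right]\tilde u=-ie^{y\tau}(\vec J,0).
\end{equation}
Pair this with $\tilde u$ and take imaginary parts. By \eqref{passive} and \eqref{front}, we get $y(1-\theta)c_0\Vert\tilde u\Vert_{L^2}\le\Vert e^{y\tau}\vec J\Vert_{L^2}$. Plancherel's theorem turns this into
\begin{equation}
	\int e^{2y(\tau-t)}|u|^2\,d^3x\,dt\le\frac{1}{y^2(1-\theta)^2c_0^2}\int e^{2y(\tau-t)}|\vec J|^2\,d^3x\,dt .
\end{equation}
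If $\vec J$ vanishes for $t<\tau(x)$, letting $y\to\infty$ shows that $u$ vanishes there too.

Now let $(t_1,x_1)$ lie outside the laboratory causal future of the source. Choose $\tau=t_1+\eta-\theta\min(|x-x_1|,1/\eta)$, with $\eta>0$ small and $\theta$ near $1$. Then $t>\tau$ on the support of $\vec J$, while $t_1<\tau(x_1)$. So the field vanishes near $(t_1,x_1)$.

This argument needs no absorption. Dissipation, to which Ref.~\cite{Boston} attributed the protection of causality, is therefore not necessary for it. According to \eqref{main}, allowing loss actually enlarges the class of time machines that can be emulated.

One might hope to beat \eqref{cost} by adding gain, or by matching only the light cones and leaving the impedance and polarization free. We now allow both. We keep the analyticity and reality of $M$, but replace passivity and \eqref{front} by the condition, at each point,
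\begin{equation}\label{stable}
	\det\left[\omega M-S(k)\right]\ne0\qquad\text{for }k\in\mathbb C^3,\quad\im\omega>|\im k| .
\end{equation}
This is the usual requirement that plane waves be causal and stable \cite{Heller}. It excludes convective as well as absolute instabilities, but imposes no sign on the absorptive part of $M$. Admissible media satisfy it, by \eqref{passive} and \eqref{front}.

Let $M$ extend continuously to the band $[a,b]$, and let $0\le\delta<1$. For a real covector $p$ with $\norm p_*=1$, consider plane waves with $k=\omega(w+np)$. Their relative indices $n$ solve
\begin{equation}\label{indices}
	\det\left[M-S(w+np)\right]=0 .
\end{equation}
For $M=M_g$, the roots are $n=1,1,-1,-1$. We say that the medium \emph{matches the light cones} within $\delta$ if, for all $x$, all $p$ and all $\omega\in[a,b]$, equation \eqref{indices} has degree four and each root is within $\delta$ of $1$ or $-1$.

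The degree is at most four because $S(p)$ has rank four. The leading coefficient is a nonzero multiple of the determinant of $M$ compressed to the kernel of $S(p)$. No term $S(q)$ contributes to that determinant, since $\vec E$ and $\vec H$ are both parallel to $p$ on the kernel.

Suppose that the light cones are matched. Fix a point with $\sigma>0$, and fix $\delta'\in(\delta,1)$. By continuity and compactness, the matching holds within $\delta'$ on a thin rectangle $\mathcal N$ just above the band. Choose a real $q$ with $|q|<1$ and $q\ne w$, and write $q-w=(1+\sigma')p$ with $\norm p_*=1$ and $\sigma'>-1$. By \eqref{sigma}, we can make $\sigma'$ as close to $\sigma$ as we wish. Consider the polynomial in $\lambda$
\begin{equation}
	\mathcal D(\omega,\lambda)=\det\left[\omega M-S(\omega q+\lambda p)\right],\qquad\im\omega>0 .
\end{equation}
By \eqref{stable}, it has no real roots. Its coefficient of $\lambda^4$ is the locally uniform limit of the zero-free functions $\lambda^{-4}\mathcal D(\cdot,\lambda)$ as $\lambda\to+\infty$. That coefficient is nonzero on $\mathcal N$, so by Hurwitz's theorem it never vanishes. The number of roots with $\im\lambda>0$ is therefore independent of $\omega$.

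This number is two. To see it, fix $q$ and $\omega\in\mathcal N$, and turn $p$ continuously into $-p$ in the definition of $\mathcal D$. The degree stays four and no root becomes real, yet at the end the set of roots has been negated. There are thus equally many roots in each half-plane.

Let $\Sigma(\omega)$ be the mean of the two upper roots. It is analytic and has positive imaginary part, and the reality of $M$ gives $\Sigma(-\bar\omega)=-\overline{\Sigma(\omega)}$. By the Herglotz representation, $\Sigma/\omega$ has the form \eqref{Stieltjes} with a nonnegative constant term.

A root $\lambda$ corresponds to the index $n=1+\sigma'+\lambda/\omega$. On $\mathcal N$, each of the two upper roots has its index in one of two disjoint disks, centered at $\pm1$. The mean $n_0\in\{1,0,-1\}$ of the two centers is constant on $\mathcal N$, by continuity. Hence
\begin{equation}
	\chi=1+\sigma'+\frac{\Sigma}{\omega}-n_0
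\end{equation}
has the form \eqref{Stieltjes}, with $|\chi|\le\delta'$ on $\mathcal N$ and $\chi_\infty\ge\sigma'$. We apply \eqref{scalar} with both semi-axes equal to $\delta'$, and then let $\sigma'\to\sigma$ and $\delta'\to\delta$. The result is
\begin{equation}
	\sigma\le\delta\,\frac{b+a}{b-a},
\end{equation}
which is \eqref{local} again. By \eqref{sigmastar} and \eqref{sandwich}, it forces $\beta<\delta(b+a)/(b-a)$.

Conversely, when this last inequality holds, Section \ref{Condition} supplies the admissible medium \eqref{medium} with $\alpha=\delta$. It is continuous up to the band by \eqref{oneband}, and its indices are $n=\pm(1+\chi_o)$ with $|\chi_o|\le\delta$. We have thus shown that \emph{some medium obeying \eqref{stable}, active or passive, matches the light cones within $\delta<1$ in some layout if and only if $\beta(b-a)<\delta(b+a)$.}

Some stability assumption is needed here. Analyticity alone allows an active response to approximate any target on a finite band \cite{SkaarSeip}. Devices that run above a lasing threshold, such as that of Ref.~\cite{Bermudez}, are not covered by our result.

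%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Future Work\label{Conclusions}}

We have found necessary and sufficient energy conditions for stationary transformation media. For a given design the condition is the pointwise inequality \eqref{local}. For a given spacetime, with the design left free, it is the loop inequality \eqref{main}. In both cases the optimal medium is obtained by multiplying the Plebanski permittivity and permeability by one explicit function of frequency.

The resulting form of chronology protection is quantitative. Closed null geodesics alone rule out exact emulation on a band, but not arbitrarily good emulation. Closed timelike curves impose an error floor equal to $\beta$ times half the fractional bandwidth, and stable gain does not lower it.

Our results concern linear, local, time-independent constitutive laws, and we have not designed a microstructure that realizes the optimal one. Finding such a structure is a natural next step. It would also be of interest to extend the conditions to ergoregions, where $P$ is no longer positive, and to time-dependent metrics in which a time machine is switched on.

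\end{document}
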